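\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotic stability of standing waves\\ for the NLS equation on a graph with a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the cubic nonlinear Schr\"odinger (NLS) equation, focusing or defocusing, on a double-bridge graph (two star graphs joined by two edges of equal length) with $\delta$ interactions at the vertices. The linear operator has infinitely many eigenvalues embedded in the continuous spectrum, and the nonlinear equation has an infinite-dimensional family of solutions trapped on the cycle.

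In this paper, we determine the local long-time behavior of all small solutions in the energy space, under explicit conditions on the vertex strengths. Each solution converges either to a ground state or to the periodic NLS flow on the cycle, and the two cannot coexist in the limit. In particular, small ground states are asymptotically stable. The proof rests on a nonlinear Fermi golden rule for infinitely many modes, which we derive from an exact factorization of the resonant coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger (NLS) equation on a metric graph describes waves in a network of thin channels. The existence and orbital stability of its standing waves are by now understood on many graphs, see the review \cite{KNP}. On a star graph with an attractive $\delta$ interaction and a subcritical power, the symmetric standing wave is orbitally stable \cite{ACFN}, while all the others are unstable \cite{K}, see also \cite{AG}. The next question, raised in \cite{Noja}, is whether solutions actually converge to the stable standing wave. For star graphs, a partial answer was given in \cite{LZ}.

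A cycle changes this question substantially. On the tadpole graph \cite{NPS} and on the double-bridge graph \cite{NRS}, there are standing waves which are supported on the cycle and do not feel the half-lines. They bifurcate from an infinite sequence of embedded eigenvalues. Linear dispersion on the tadpole graph was studied in \cite{AAN}, but dispersion on graphs with cycles is in general poorly understood \cite[Section 2.1]{KNP}.

We work on the graph $\Gamma$ with two vertices, labeled $o=0$ and $o=\pi$. They are joined by two edges (the \emph{bridges}), each parametrized by $x\in I=(0,\pi)$, and $N_o\geq1$ half-lines are attached to the vertex $o$. The union of the bridges is called the \emph{ring}, and $y$ denotes the distance to the ring. The equation is
\begin{equation}\label{nls}
i\Psi_t=-\Delta\Psi+\nu|\Psi|^2\Psi,\qquad \nu=\pm1 .
\end{equation}
Functions in the domain $\mathcal D(\Delta)$ are continuous on $\Gamma$, belong to $H^2$ on each edge, and the sum of their outgoing derivatives at $o$ equals $\alpha_o\Psi(o)$, where $\alpha_o\in\R$. The energy space $H^1(\Gamma)$ consists of continuous functions which are $H^1$ on each edge. The Cauchy problem is globally well-posed in $H^1(\Gamma)$, and the mass $\|\Psi\|_{L^2}^2$ and the energy
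\[
\mathcal E(\Psi)=\|\Psi'\|_{L^2}^2+\alpha_0|\Psi(0)|^2+\alpha_\pi|\Psi(\pi)|^2+\tfrac\nu2\|\Psi\|_{L^4}^4
\]
are conserved \cite{CFN,KNP}. Hence, if $\delta=\|\Psi_0\|_{H^1}$ is small, then $\|\Psi(t)\|_{H^1}\leq C\delta$ for all $t$.

Small solutions have been studied extensively for the NLS equation with a potential on $\R^d$. If the potential has one eigenvalue, they converge to a ground state, see \cite{GNT} for $d=3$ and \cite{MMS,CM19,CM24} for $d=1$. If it has several eigenvalues, a single standing wave is selected \cite{TY,SW,CM15,CM22}. The mechanism is the nonlinear Fermi golden rule \cite{Sigal}: products of discrete modes resonate with the continuous spectrum and radiate. In these works the number of eigenvalues is finite, and the nonvanishing of the resonant coefficients is a hypothesis. It implies that the radiated amplitude is comparable to the forcing, which is how the estimates are closed. (The recent work \cite{kink} on a planar kink treats an internal mode with infinitely many degrees of freedom, but that mode is itself dispersive.)

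On $\Gamma$ there are infinitely many trapped modes, none of them disperses, and the radiated amplitude is not comparable to the forcing. Indeed, the $n$-th mode forces the continuous spectrum with a resonant coefficient of order $1/n$. Moreover, many different pairs of modes radiate at the same frequency $n^2\pm m^2$, and their contributions could cancel.

In the present work, we overcome both difficulties and classify the local limits of all small solutions of \eqref{nls}. The main observation is that the resonant coefficients factorize, so that the radiation is governed by two quadratic expressions in a single function of time. An exact identity shows that they control the product of the $L^2$ and $H^{-1}$ norms of the trapped wave. This is one derivative weaker than the forcing, and we show that all nonlinear errors gain that derivative. We know of no earlier published result on asymptotic stability for NLS with infinitely many discrete modes, or on a graph with a cycle.

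The paper is organized as follows. Section 2 describes the ground states and the trapped states. Section 3 states the main results. The basic estimate is proved in Section 4, and its consequences in Section 5.

\section{Stationary states of the NLS equation}

The exchange of the two bridges is a symmetry of \eqref{nls}. We write $\Psi=w+v$, where $w$ is even and $v$ is odd under this exchange. The odd part is supported on the ring. On the ring, we identify both parts with their restrictions to the first bridge. Then \eqref{nls} becomes
\begin{align}
iw_t&=Hw+\nu(|w|^2w+2|v|^2w+v^2\bar w),\label{eqw}\\
iv_t&=-v_{xx}+\nu(|v|^2v+2|w|^2v+w^2\bar v),\qquad v(t,0)=v(t,\pi)=0,\label{eqv}
\end{align}
where $H$ is the restriction of $-\Delta$ to even functions. Its vertex conditions are
\begin{equation}\label{vertex}
2w_x(0)+\sum w_y=\alpha_0w(0),\qquad -2w_x(\pi)+\sum w_y=\alpha_\pi w(\pi),
\end{equation}
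with sums over the half-lines at the respective vertex.

The odd functions $\sin nx$ are eigenfunctions of $-\Delta$ with the embedded eigenvalues $n^2$, $n\geq1$. The subspace $w=0$ is invariant, and on it \eqref{eqv} is the cubic NLS equation for odd $2\pi$-periodic functions. We call its solutions \emph{trapped states}. They include the cnoidal standing waves which bifurcate from the eigenvalues $n^2$.

The infimum of the quadratic form of $H$ over functions with given vertex values is $\frac2\pi|w(\pi)-w(0)|^2+\alpha_0|w(0)|^2+\alpha_\pi|w(\pi)|^2$. We assume that the determinant of this form is negative:
\begin{equation}\tag{A1}
\alpha_0\alpha_\pi+\tfrac2\pi(\alpha_0+\alpha_\pi)<0 .
\end{equation}
Then $H$ has exactly one negative eigenvalue $-\omega=-\kappa^2$, and $Hw=0$ has no nonzero bounded solution. Let $\phi>0$ be the normalized eigenfunction. It is proportional to $e^{-\kappa y}$ on each half-line, and $\phi=c_+e^{\kappa x}+c_-e^{-\kappa x}$ on $I$. The remaining assumptions are
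\begin{equation}\tag{A2}
\alpha_0+N_0\kappa\neq\alpha_\pi+N_\pi\kappa,\qquad 2\omega\notin\Z .
\end{equation}
If $\phi(0)=\phi(\pi)$, then $\phi'(0)=-\phi'(\pi)$, and \eqref{vertex} contradicts (A2). Therefore
\begin{equation}\label{asym}
\phi(0)\neq\phi(\pi).
\end{equation}
For example, (A1) and (A2) hold if $N_0=N_\pi=N$, $\alpha_\pi=0$ and $-N/\sqrt2\leq\alpha_0<0$, because then $\kappa<|\alpha_0|/N$.

Let $P_\perp$ be the orthogonal projection onto $\phi^\perp$. For $|\lambda+\omega|\leq\omega/4$, the kernel of $(H-\lambda)^{-1}P_\perp$ decays exponentially away from the diagonal, at a rate larger than $3\kappa/4$. Consequently,
\begin{equation}\label{resolvent}
\|e^{-ay}(H-\lambda)^{-1}P_\perp f\|_{H^2}\leq C\|e^{-ay}f\|_{L^2},\qquad |a|\leq\kappa/2,
\end{equation}
where the $H^2$ norm is taken edge by edge. Let $\mathcal X$ be the space of real $f\in\mathcal D(H)$ with $\|e^{\kappa y/2}f\|_{H^2}<\infty$. We need ground states in the presence of a small even potential $U$ on the ring.

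\begin{lemma}\label{ground}
There is a smooth map $(s,U)\mapsto(q,E)\in\mathcal X\times\R$, defined near the origin of $\R\times L^2(I;\R)$, such that $(q,E)(0,0)=(\phi,-\omega)$ and
\[
(H+U+\nu sq^2)q=Eq,\qquad \langle q,\phi\rangle=1 .
\]
\end{lemma}

\begin{proof}
The derivative of the equation with respect to $(q-\phi,E)$ at the origin is $(f,e)\mapsto(H+\omega)f-e\phi$, where $f\perp\phi$. It is invertible by \eqref{resolvent}, so the implicit function theorem applies.
\end{proof}

The \emph{ground states} are $\Phi_z=zq(|z|^2,0)$ for small $z\in\mathbb C$. They give the standing waves $e^{-iEt}\Phi_z$ of \eqref{nls}.

\section{Main results}

We use the unitary Fourier transform in time, $\hat f(\lambda)=(2\pi)^{-1/2}\int f(t)e^{i\lambda t}dt$, so that $D=i\partial_t$ corresponds to multiplication by $\lambda$. Put $d=\min(1,\omega)/8$ and fix a smooth function $\rho$ which equals $1$ for $|\lambda+\omega|\leq d$ and vanishes for $|\lambda+\omega|\geq2d$. For a small solution $\Psi=w+v$, define
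\begin{equation}\label{decomp}
\begin{gathered}
Z=\langle w,\phi\rangle,\qquad z=\rho(D)Z,\qquad U(t)=\frac\nu\pi\int_t^{t+2\pi}|v(s)|^2ds,\\
Q=zq(|z|^2,U),\qquad \eta=w-Q .
\end{gathered}
\end{equation}
Thus $Q$ is the ground state in the averaged potential created by the trapped wave. The size of the trapped wave is measured by
\[
X(t)=\|v(t)\|_{L^2(I)},\qquad Y(t)=\|v(t)\|_{H^{-1}(I)} .
\]
Here $Y$ is the $L^2$ norm of the primitive of $v$ with zero mean. Integration by parts gives
\begin{equation}\label{XY}
Y\leq X,\qquad X^2\leq C\delta Y .
\end{equation}
The following estimate is the Fermi golden rule for infinitely many modes.

\begin{theorem}\label{thm1}
Assume {\rm(A1)} and {\rm(A2)}. There are $\delta_0,C>0$ such that every solution of \eqref{nls} with $\delta=\|\Psi_0\|_{H^1}<\delta_0$ satisfies
\[
\int_\R\Big(|z|^2X^2Y^2+\|\eta\|_{H^1(I)}^2+\|e^{-y}\eta\|_{L^2(\Gamma)}^2\Big)dt\leq C\delta^2 .
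\]
In addition, the mass of $\eta(t)$ on the half-lines has total variation at most $C\delta^2$ on $\R$.
\end{theorem}

It implies the following classification.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, exactly one of the following holds as $t\to+\infty$.

{\rm(i)} There are $z_+\geq0$ and a real function $\vartheta$ such that $\Psi(t)-e^{i\vartheta(t)}\Phi_{z_+}\to0$ uniformly on compact subsets of $\Gamma$.

{\rm(ii)} $w(t)\to0$ uniformly on compact subsets of $\Gamma$, the norm $X(t)$ has a positive limit, and
\[
iv_t+v_{xx}-\nu|v|^2v\in L^1\big(0,\infty;H^1_0(I)\big).
\]
Every conserved quantity of the periodic NLS equation which is Lipschitz on bounded sets of $H^1$ has a limit along $v(t)$.

If $\mathcal E(\Psi_0)<-C\delta^4$, then {\rm(i)} holds with $z_+>0$.
\end{theorem}

Both cases occur, as the ground states and the trapped states show. Near a ground state, all trapped modes are damped.

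\begin{theorem}\label{thm3}
Assume {\rm(A1)} and {\rm(A2)}, and let $z_0>0$ be small. Then $\Phi_{z_0}$ is asymptotically stable. More precisely, it is orbitally stable, and every solution with $\Psi_0$ sufficiently close to $\Phi_{z_0}$ in $H^1(\Gamma)$ satisfies {\rm(i)}, with $z_+\to z_0$ as $\Psi_0\to\Phi_{z_0}$.
\end{theorem}

\begin{remark}
The closest earlier result is \cite{CM22}, on the cubic equation on the line with finitely many eigenvalues, under a Fermi golden rule hypothesis and a repulsivity condition. As there, our data are small and the convergence is local in space. We do not describe the radiation at infinity. We also do not treat large ground states, Kirchhoff conditions at both vertices, or the case $\phi(0)=\phi(\pi)$, in which the radiation from the two vertices can cancel. For the case in which $H$ has no eigenvalue, see Remark \ref{noeig}.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

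Until the last step we assume that $\Psi_0\in\mathcal D(\Delta)$. Then $\Psi\in C(\R;\mathcal D(\Delta))\cap C^1(\R;L^2)$, by the usual argument with difference quotients in time. The proof involves parameters $\eps$, $L$, $\delta$, $T$, which are chosen in this order: $\eps\leq\min(1,\kappa/4)$ is small, $L$ is large, $\delta$ is small, and $T\to\infty$. Constants in $\lesssim$ do not depend on them, unless a subscript says so. We write $o(1)$ for quantities which vanish as $T\to\infty$, and
\[
\beta=L^{-1}+C_L\delta^2\ll1,
\]
where $C_L\geq L$ is a sufficiently large constant depending on $L$.

Let $q$ and $E$ be evaluated at $(|z|^2,U)$, and put
\[
r=Dz-Ez,\qquad \mu=|r|+|z|\,\|\dot U\|_{L^2(I)} .
\]
Then $DQ=EQ+O(e^{-\kappa y/2}\mu)$ and $EQ=(H+U+\nu|Q|^2)Q$. Hence \eqref{eqw} gives
\begin{equation}\label{eqeta}
D\eta=H\eta+S+\nu|\eta|^2\eta+K,\qquad |K|\lesssim e^{-\kappa y/2}(\delta^2|\eta|+\mu),
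\end{equation}
where the source
\[
S=(2\nu|v|^2-U)Q+\nu v^2\bar Q
\]
is supported on the ring. Since $\big|\frac d{dt}|z|\big|\leq|r|$ and $|\dot E|+\|\dot q\|_{\mathcal X}\lesssim|z||r|+\|\dot U\|_{L^2}\lesssim\delta^2$, we also have
\begin{equation}\label{slow}
|z(t)|\big(|\dot E(s)|+\|\dot q(s)\|_{\mathcal X}\big)\lesssim|z(s)|\,\|\dot U(s)\|_{L^2}+\delta^2|r(s)|+\delta^2\Big|\int_s^t|r|\Big| .
\end{equation}

Let $W(t)=W_0(t/T)$, where $W_0\in C_c^\infty(\R;[0,1])$ equals $1$ on $[-1,1]$, and let $\xi=W\eta$. We have $\|W(\cdot+s)-W\|_{L^2}\lesssim|s|T^{-1/2}$. Thus, when $W$ multiplies a bounded function of $t$, it can be commuted with convolution by a Schwartz kernel, or frozen on each interval of a partition of length $O(L)$, with an error $o(1)$ in $L^2$. We use this fact without further mention.

On each half-line, let $g=\xi|_{y=0}$ and $h=\xi_y|_{y=0}$. Let $k=\sqrt\lambda$ for $\lambda\geq0$ and $k=i\sqrt{|\lambda|}$ for $\lambda<0$. With sums over all half-lines, define
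\begin{gather*}
R=\|\xi\|_{L^2(\R;H^1(I))},\qquad \cN=\|e^{-\eps y}\xi\|_{L^2(\R\times\Gamma)},\qquad \cM=\|W\mu\|_{L^2},\\
B=\sum\big(\|g\|_{H^{1/2}}+\|h\|_{L^2}\big),\qquad
\cD=\sum\big(\|\hat h-ik\hat g\|_{L^2}+\|\hat h\|_{L^2(\lambda>0)}+\|k\hat g\|_{L^2(\lambda>0)}\big).
\end{gather*}
All these quantities are finite. If $\cD=0$, the traces are those of a linear wave which decays on the half-lines and does not radiate. The first lemma shows that this is nearly the case.

\begin{lemma}\label{leads}
We have $\cN\lesssim_\eps R+B+\delta+\cM$ and $\cD\lesssim\eps B+C_\eps(\delta+\cM)$.
\end{lemma}

\begin{proof}
On a half-line, $D\xi+\xi_{yy}=G$ with $G=\nu|\eta|^2\xi+WK+iW'\eta$. Let $(\cdot,\cdot)$ and $\|\cdot\|_t$ refer to $L^2$ in time, and put
\[
n(y)=\|\xi\|_t^2,\qquad \Theta(y)=\|\xi_y\|_t^2+(D\xi,\xi),\qquad
\mathcal A=\|\partial_y(e^{-\eps y/2}\xi)\|_{L^2_{t,y}},\qquad P=\|g\|_t+\mathcal A .
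\]
Since $\|e^{-\eps y/2}\xi(y)\|_t\leq\|g\|_t+\sqrt y\,\mathcal A$ and $\eps\leq\kappa/4$, we have
\begin{equation}\label{weighted}
\|e^{-\eps y}\xi\|_{L^2_{t,y}}+\|e^{-\eps y}\xi_y\|_{L^2_{t,y}}\lesssim_\eps P,\qquad
\|e^{\eps y}WK\|_{L^2_{t,y}}\lesssim_\eps\delta^2P+\cM .
\end{equation}
The equation gives $\Theta'=2\Re(G,\xi_y)$. We integrate this identity from $y$ to $\infty$. The cubic term is an exact derivative, and $\int|WW'|dt\lesssim1$, so
\begin{equation}\label{Theta}
\Theta(y)=\frac\nu2\int W^2|\eta(t,y)|^4dt+O_\eps\big(\delta^2+\delta^2P^2+\cM P\big).
\end{equation}
The equation also gives $4\|\xi_y\|_t^2-n''=2\Theta-2\Re(G,\xi)$. Integration against $e^{-\eps y}$ yields
\begin{equation}\label{virial}
4\mathcal A^2=\eps n(0)-n'(0)+2\int_0^\infty e^{-\eps y}\big(\Theta-\Re(G,\xi)\big)dy .
\end{equation}
The quartic terms are handled as in \cite{KMM,CM19}. For $f=e^{-\eps y/2}\eta$, integration by parts gives
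\[
\int e^{\eps y}|f|^4dy\leq\frac4\eps\int e^{\eps y}|f|^3|f_y|dy\leq\frac4\eps\|\eta\|_{L^\infty}\Big(\int e^{\eps y}|f|^4dy\Big)^{1/2}\|f_y\|_{L^2}.
\]
Hence $\iint e^{-\eps y}W^2|\eta|^4\lesssim_\eps\delta^2\mathcal A^2$. For small $\delta$, \eqref{weighted}--\eqref{virial} now imply $P\lesssim_\eps B+\delta+\cM$, which proves the first assertion.

For $\lambda\leq-4\eps^2$, we test $\hat\xi_{yy}+\lambda\hat\xi=\hat G$ against $e^{iky}$ and get $\hat h-ik\hat g=-\int_0^\infty e^{iky}\hat G\,dy$. Therefore
\[
m_1:=\|\hat h-ik\hat g\|_{L^2(\lambda\leq-4\eps^2)}\lesssim_\eps\|e^{-\eps y}G\|_{L^2_{t,y}}\lesssim_\eps\delta^2P+\cM+\delta .
\]
Next, $\Theta(0)=\int(|\hat h|^2+\lambda|\hat g|^2)d\lambda$, and the range $\lambda\leq-4\eps^2$ contributes $O(m_1B)$ to this integral. It follows that
\[
\int_{\lambda>-4\eps^2}\big(|\hat h|^2+|\lambda||\hat g|^2\big)d\lambda\lesssim|\Theta(0)|+\eps^2B^2+m_1B .
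\]
By \eqref{Theta} and Young's inequality, the right side is $\lesssim\eps^2B^2+C_\eps(\delta+\cM)^2$ for small $\delta$.
\end{proof}

Next we compute the response to a free trapped wave. Let $\T=\R/2\pi\Z$, let $\av$ denote the average over $t\in\T$, and write $f=\sum f_le^{-ilt}$ for functions on $\T$. We use Zygmund's inequality \cite{Zygmund}
\begin{equation}\label{zygmund}
\Big\|\sum_{n\in\Z}u_ne^{i(nx-n^2t)}\Big\|_{L^4(\T^2)}\lesssim\Big(\sum|u_n|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{free}
Let $u=\sum_{n\geq1}a_ne^{-in^2t}\sin nx$ with $u(0)\in H^2\cap H^1_0(I)$, and let $X$, $Y$ be the $L^2$ and $H^{-1}$ norms of $u(0)$. There are functions $\Omega_0,\Omega_2$ on $\T\times I$ and $\theta,b$ on $\T$ with the following properties.

{\rm(a)} $\|\Omega_0\|_{L^2(\T;H^1(I))}+\|\Omega_2\|_{L^2(\T;H^1(I))}\lesssim XY$, and
\[
(D+\partial_x^2)(e^{i\omega t}\Omega_0)=e^{i\omega t}\phi\,(|u|^2-\av|u|^2),\qquad
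(D+\partial_x^2)(e^{-i\omega t}\Omega_2)=e^{-i\omega t}\phi\,u^2 .
\]

{\rm(b)} At $x=o\in\{0,\pi\}$,
\[
(\Omega_0,\partial_x\Omega_0)=\big(\phi(o),\phi'(o)\big)\theta(t+o),\qquad
(\Omega_2,\partial_x\Omega_2)=\tfrac12\big(\phi(o),-\phi'(o)\big)b(t+o)^2 .
\]

{\rm(c)} The number $\sigma=\|\theta\|_{H^{1/2}(\T)}+\|b^2\|_{H^{1/2}(\T)}$ satisfies
\[
XY\lesssim\sigma\lesssim\Big(\sum_{l>\omega}l|\theta_l|^2+\sum_{l\geq2}l|(b^2)_l|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $u=\sum_{n\in\Z}u_ne^{i(nx-n^2t)}$ and define the periodic functions
\[
\psi_\pm=(\partial_x\pm\kappa)^{-1}u,\qquad
\theta_\pm=\sum_{n^2\neq m^2}\frac{u_n\bar u_m\,e^{i(n-m)x-i(n^2-m^2)t}}{2(n-m)(m\pm i\kappa)} .
\]
We set $\Omega_0=\sum_\pm c_\pm e^{\pm\kappa x}\theta_\pm$ and $\Omega_2=\frac12\sum_\pm c_\pm e^{\pm\kappa x}\psi_\pm^2$. Since $\psi_\pm$ solves the free equation,
\[
(D+\partial_x^2)\big(\tfrac12e^{-i\omega t\pm\kappa x}\psi_\pm^2\big)=e^{-i\omega t\pm\kappa x}(\partial_x\psi_\pm\pm\kappa\psi_\pm)^2=e^{-i\omega t\pm\kappa x}u^2 .
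\]
Comparing Fourier coefficients, we find
\begin{equation}\label{thetapm}
(D+\partial_x^2\pm2\kappa\partial_x)\theta_\pm=|u|^2-\av|u|^2,\qquad
\partial_x\theta_\pm=\tfrac12\big(u\bar\psi_\pm-\av(u\bar\psi_\pm)\big).
\end{equation}
This proves the equations in (a). The bounds follow from \eqref{zygmund}, which gives $\|u\|_{L^4}\lesssim X$ and $\|\psi_\pm\|_{L^4}\lesssim Y$, because $\theta_\pm$ has zero mean in $x$.

Define
\[
b(t)=\sum_{n\geq1}\frac{na_n}{n^2+\omega}e^{-in^2t},\qquad \tilde b=(D+\omega)b=u_x|_{x=0}.
\]
At $x=0$ we have $u=0$, $\psi_\pm=-b$ and $\partial_x\psi_\pm=\mp\kappa\psi_\pm$. By \eqref{thetapm}, $\partial_x\theta_\pm=0$ there, and both $\theta_+$ and $\theta_-$ equal the solution $\theta$ of
\begin{equation}\label{theta}
D\theta=\tfrac12\big(\tilde b\bar b-\av(\tilde b\bar b)\big),\qquad \av\theta=0 .
\end{equation}
This gives (b) for $o=0$. Since $e^{in\pi}=e^{-in^2\pi}$, the shift of $x$ by $\pi$ acts on $u,\psi_\pm,\theta_\pm$ as the shift of $t$ by $\pi$. This gives (b) for $o=\pi$.

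To prove (c), observe that $\av|b|^2\sim Y^2$ and $\av(\tilde b\bar b)\sim X^2$. The difference-quotient characterization of $H^{1/2}$ gives $\||b|^2\|_{H^{1/2}}\lesssim\|b^2\|_{H^{1/2}}$. From $(D+2\omega)b^2=2b\tilde b$ and \eqref{theta}, we obtain the identity
\[
\av\big(\bar b^2(D+2\omega)b^2\big)=2\av\big(|b|^2\,\tilde b\bar b\big)=2\av|b|^2\,\av(\tilde b\bar b)+4\av\big(|b|^2D\theta\big).
\]
The left side and the last term are $O(\sigma^2)$, so $X^2Y^2\lesssim\sigma^2$.

Finally, $\tilde b\bar b-\bar{\tilde b}b=D|b|^2$, and \eqref{theta} implies $\theta+\bar\theta=\frac12(|b|^2-\av|b|^2)$. Hence the coefficients $\theta_l$ with $l<0$ are controlled by those with $l>0$ and by $\|b^2\|_{H^{1/2}}$. Each $\theta_l$ with $0<l\leq\omega$ involves only indices $n,m\leq\omega$, so it is $O(Y^2)=O(\|b^2\|_{L^2})$.
\end{proof}

We now compare $v$ with free waves on intervals of length $O(L)$. Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_j\chi(\cdot-j)=1$. For $j\in\Z$, put
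\[
t_j=jL,\quad \tau=t-t_j,\quad \chi_j=\chi(\tau/L),\quad J_j=\{|\tau|\leq L\},\quad J_j^+=\{-L\leq\tau\leq L+2\pi\}.
\]
Let $z_j,E_j,q_j,X_j,Y_j,W_j$ be the values at $t_j$. Let $u^j(\tau)$ be the free wave with $u^j(0)=v(t_j)$, and let $\sigma_j$ be the corresponding number from Lemma \ref{free}. Define
\begin{gather*}
Q_j=z_je^{-iE_j\tau}q_j,\qquad \gamma_j=\frac{2\nu}\pi\int_I|Q_j|^2dx,\qquad v_j=e^{-i\gamma_j\tau}u^j(\tau),\\
S_j=2\nu\big(|u^j|^2-\av|u^j|^2\big)Q_j+\nu v_j^2\bar Q_j,\qquad
e_j=\|\eta\|_{L^2(J_j^+\times I)}+\|\mu\|_{L^2(J_j^+)} .
\end{gather*}
The quantity to be bounded is
\[
\cS=\Big(\sum_jLW_j^2|z_j|^2\sigma_j^2\Big)^{1/2}.
\]
The next lemma provides the gain of one derivative: its right side contains $X_jY_j$ rather than $X_j^2$.

\begin{lemma}\label{window}
On $J_j^+$ we have $X\sim X_j$, $Y\sim Y_j$ and $\big||z|-|z_j|\big|\lesssim_Le_j$. Moreover,
\[
\|S-S_j\|_{L^2(J_j\times I)}+\|z\dot U\|_{L^2(J_j\times I)}\lesssim_L\delta^2\big(|z_j|X_jY_j+e_j\big).
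\]
\end{lemma}

\begin{proof}
Let $F$ be the nonlinear term in \eqref{eqv}. Multiplication by an $H^1$ function is bounded on $L^2$ and on $H^{-1}$, so $\|F\|_{L^2}\lesssim\delta^2X$ and $\|F\|_{H^{-1}}\lesssim\delta^2Y$. Since $\delta^2L\ll1$, Gronwall's inequality gives $X\sim X_j$ and $Y\sim Y_j$. Integrating $\dot z=-iEz-ir$ and using \eqref{slow}, we obtain
\begin{equation}\label{frozen}
\sup_{J_j^+}\big(|z-z_je^{-iE_j\tau}|+\|Q-Q_j\|_{L^\infty}\big)+\|w-Q_j\|_{L^2(J_j^+\times I)}\lesssim_Le_j .
\end{equation}

Let $V$ be the primitive of $v$ with zero mean, and let $\Lambda=\int_0^xV$. Then $V$ satisfies Neumann conditions, $\Lambda$ satisfies Dirichlet conditions, and both $(D+\partial_x^2)V$ and $(D+\partial_x^2)\Lambda$ are $O(\delta^2Y)$ in $L^2(I)$. By \eqref{zygmund} and Duhamel's formula,
\[
\|v\|_{L^4}+\|v_j\|_{L^4}\lesssim_LX_j,\qquad \|V\|_{L^4}+\|\Lambda\|_{L^4}\lesssim_LY_j,
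\]
where $L^4$ norms are taken on $J_j^+\times I$. Let $A(x)=\frac12\int_0^x(2\nu|Q_j|^2-\gamma_j)$, which vanishes at $0$ and $\pi$. Up to errors $O(\delta^2Y)$ in $L^2(I)$, we have
\[
(D+\partial_x^2)(AV)=(2\nu|Q_j|^2-\gamma_j)v,\qquad
(D+\partial_x^2)\big(\tfrac\nu2Q_j^2\bar\Lambda\big)=\nu Q_j^2\bar v .
\]
By \eqref{XY}, the cubic term is of the size of these errors:
\[
\||v|^2v\|_{L^2}\lesssim\|v_x\|_{L^2}X^2\lesssim\delta^2Y .
\]
Thus $\tilde v=v-AV-\frac\nu2Q_j^2\bar\Lambda$ satisfies Dirichlet conditions and
\[
\|(D+\partial_x^2-\gamma_j)\tilde v\|_{L^2(I)}\lesssim\delta^2Y+\delta^2\|w-Q_j\|_{L^2(I)},\qquad
\|\tilde v(t_j)-v(t_j)\|_{L^2(I)}\lesssim\delta^2Y_j .
\]
Using \eqref{zygmund}, Duhamel's formula and \eqref{frozen}, we get $\|v-v_j\|_{L^4}\lesssim_L\delta^2(Y_j+e_j)$. Therefore
\[
\||v|^2-|v_j|^2\|_{L^2(J_j^+\times I)}+\|v^2-v_j^2\|_{L^2(J_j^+\times I)}\lesssim_L\delta^2X_j(Y_j+e_j).
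\]
Since $|v_j|^2$ is $2\pi$-periodic in time, the same bound holds on $J_j\times I$ for $U-2\nu\av|u^j|^2$ and for $\dot U=\frac\nu\pi(|v(t+2\pi)|^2-|v(t)|^2)$. Together with \eqref{frozen}, this proves the lemma.
\end{proof}

We have $X_jY_j\lesssim\sigma_j$ and $\sum W_j^2e_j^2\lesssim R^2+\cM^2+o(1)$. Hence summation over $j$ gives
\begin{equation}\label{summed}
\Big(\sum_j\|\chi_j(WS-W_jS_j)\|_{L^2}^2\Big)^{1/2}+\|Wz\dot U\|_{L^2}\lesssim\beta(\cS+R+\cM)+o(1).
\end{equation}

The source $S_j$ is a superposition of harmonics $e^{-i\lambda'\tau}$ with
\begin{equation}\label{freq}
\lambda'=l+E_j\quad(l\neq0),\qquad\text{or}\qquad \lambda'=l+2\gamma_j-E_j\quad(l\geq2).
\end{equation}
These frequencies differ by $O(\delta^2)$ from $l-\omega$ and $l+\omega$, respectively. None of them is near $-\omega$, and as a result the ground state drifts slowly.

\begin{lemma}\label{drift}
Let $\Pi$ be a fixed bounded Fourier multiplier supported in $|\lambda+\omega|\leq2d$. Then
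\[
\|\Pi(WS)\|_{L^2}\lesssim\beta(\cS+R+\cM)+o(1),\qquad \cM\lesssim\beta(\cS+R+\cN)+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{summed}, in the first bound we may replace $WS$ by $\sum_j\chi_jW_jS_j$. Fix one of the two families in \eqref{freq} and an index $l$, and put $\lambda_l=l\mp\omega$. The corresponding harmonic of $S_j$ involves only modes $n,m\leq|l|$, so its amplitude is $O(|l|^3|z_j|Y_j^2)$. The corresponding part of the sum is therefore $e^{-i\lambda_lt}f_l$, where
\[
\|\partial_t^5f_l\|_{L^2}\lesssim(L^{-1}+\delta^2)^5|l|^3\cS .
\]
On the support of $\Pi$ we have $|\lambda-\lambda_l|\geq|l|/2$. Thus $\|\Pi(e^{-i\lambda_lt}f_l)\|_{L^2}\lesssim\beta|l|^{-2}\cS$, and we sum over $l$.

Let $e=E+\omega=O(\delta^2)$. Pairing \eqref{eqw} with $\phi$ and using $\langle(U+\nu|Q|^2)Q,\phi\rangle=ez$, we find
\[
(D+\omega)Z=ez+\langle S,\phi\rangle+O\big(\delta^2\|e^{-\eps y}\eta\|_{L^2}\big).
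\]
We apply $\rho=\rho(D)$ to this equation. Since $r=(D+\omega)z-ez$ and $\rho z-z=-\rho\langle\eta,\phi\rangle$,
\[
r=[\rho,e]z-e\,\rho\langle\eta,\phi\rangle+\rho\langle S,\phi\rangle+\rho\,O\big(\delta^2\|e^{-\eps y}\eta\|_{L^2}\big).
\]
The commutator is the integral of $(e(t-s)-e(t))z(t-s)$ against a Schwartz function of $s$. By \eqref{slow}, $\|W[\rho,e]z\|_{L^2}\lesssim\|Wz\dot U\|_{L^2}+\delta^2\|Wr\|_{L^2}+o(1)$. The first bound and \eqref{summed} now give $\cM\lesssim\beta(\cS+R+\cM+\cN)+o(1)$, and $\beta\cM$ is absorbed.
\end{proof}

Let $\Omega_0,\Omega_2$ be the functions of Lemma \ref{free} for the wave $u^j$. On $\R\times I$, define
\[
\Omega^j=\nu\frac{q_j}\phi\Big(2z_je^{-iE_j\tau}\Omega_0(\tau)+\bar z_je^{i(E_j-2\gamma_j)\tau}\Omega_2(\tau)\Big),\qquad
\zeta_j=\chi_j(\xi-W_j\Omega^j).
\]
We have $\|q_j/\phi-1\|_{H^2(I)}+|E_j+\omega|+|\gamma_j|\lesssim\delta^2$. Hence Lemma \ref{free}(a) gives
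\[
\|\Omega^j\|_{L^2(J_j;H^1(I))}+\delta^{-2}\|(D+\partial_x^2)\Omega^j-S_j\|_{L^2(J_j\times I)}\lesssim L^{1/2}|z_j|X_jY_j .
\]
Combining this with \eqref{eqeta}, \eqref{summed} and $|\chi_j'|\lesssim L^{-1}$, we obtain
\begin{equation}\label{zeta}
\Big(\sum_j\|(D+\partial_x^2)\zeta_j\|_{L^2(\R\times I)}^2\Big)^{1/2}\lesssim\beta(\cS+R)+\cM+o(1).
\end{equation}
The last two lemmas use \eqref{zeta} in opposite directions.

\begin{lemma}\label{upper}
We have $R+B\lesssim\cS+\cD+\cM+\beta(R+\cN)+o(1)$.
\end{lemma}

\begin{proof}
Consider the boundary-value problem $f''+\lambda f=F$ on $I$ with
\[
2f'(0)+(N_0ik-\alpha_0)f(0)=d_0,\qquad -2f'(\pi)+(N_\pi ik-\alpha_\pi)f(\pi)=d_\pi .
\]
We claim that, uniformly for $|\lambda+\omega|\geq d/2$,
\begin{equation}\label{ode}
\|f\|_{H^1(I)}+(1+|k|)\big(|f(0)|+|f(\pi)|\big)\lesssim\|F\|_{L^2}+|d_0|+|d_\pi| .
\end{equation}
For large $|\lambda|$, we subtract the particular solution given by the kernel $e^{ik|x-x'|}/(2ik)$ and write the rest as a combination of $e^{ikx}$ and $e^{ik(\pi-x)}$. The boundary conditions, divided by $ik$, have the matrix
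\[
\begin{pmatrix}N_0+2&(N_0-2)e^{ik\pi}\\(N_\pi-2)e^{ik\pi}&N_\pi+2\end{pmatrix}+O(|k|^{-1}),
\]
which is uniformly invertible because $|e^{ik\pi}|\leq1$. For bounded $\lambda$, by continuity it suffices to check uniqueness. If $\lambda>0$, the constant $2\Im(\bar ff')$ of a homogeneous solution equals both $-N_0k|f(0)|^2$ and $N_\pi k|f(\pi)|^2$, so $f=0$. If $\lambda\leq0$, a homogeneous solution extends to a bounded solution of $Hf=\lambda f$, and it vanishes for $\lambda\neq-\omega$ by (A1). This proves \eqref{ode}.

Let $\Omega=\sum\chi_jW_j\Omega^j$. By Lemma \ref{free} and the bounded overlap of the intervals $J_j$,
\[
\|\Omega\|_{L^2(\R;H^1(I))}+\sum_o\big(\|\Omega(\cdot,o)\|_{H^{1/2}}+\|\Omega_x(\cdot,o)\|_{L^2}\big)\lesssim\cS .
\]
By \eqref{vertex}, the Fourier transform of $\xi-\Omega=\sum\zeta_j$ solves the boundary-value problem above with $\|d_0\|_{L^2}+\|d_\pi\|_{L^2}\lesssim\cD+\cS$. Let $\Pi$ be a smooth multiplier which equals $1$ for $|\lambda+\omega|\leq d/2$ and vanishes for $|\lambda+\omega|\geq d$. By \eqref{zeta} and \eqref{ode}, the contribution of $(1-\Pi)\xi$ to $R$ and to $\|g\|_{H^{1/2}}$ obeys the stated bound.

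For $\Pi\xi$ we work on the whole graph, where
\[
(D-H)\xi=WS+\nu|\eta|^2\xi+WK+iW'\eta .
\]
By \eqref{resolvent} and Lemma \ref{drift},
\[
\|e^{-\eps y}P_\perp\Pi\xi\|_{L^2(\R;H^1)}\lesssim\beta(\cS+R+\cN)+\cM+o(1).
\]
Moreover, $\langle\Pi\xi,\phi\rangle=\Pi\big(W(1-\rho(D))Z\big)$ is $o(1)$ in $L^2$, since $\Pi(1-\rho)=0$. As $\Pi$ has bounded support, this controls the contribution of $\Pi\xi$ to $R$ and to $\|g\|_{H^{1/2}}$. It remains to note that $\|h\|_{L^2}\lesssim\|g\|_{H^{1/2}}+\cD$.
\end{proof}

\begin{lemma}\label{lower}
We have $\cS\lesssim\cD+\cM+\beta(R+B)+o(1)$.
\end{lemma}

\begin{proof}
Let $\lambda_0=\dist(2\omega,\Z)/8$, which is positive by (A2). For small $\delta$, the intervals $|\lambda-\lambda'|\leq\lambda_0$ around the frequencies \eqref{freq} are disjoint. Those with $l>\omega$ in the first family, and all those in the second family, lie in $\{\lambda\geq\lambda_0\}$. The others lie in $\{\lambda<0\}$. For a function $f$ on $\R\times I$ and $\lambda\geq\lambda_0$, put
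\[
\ell f(\lambda)=\Big[e^{ikx}(\hat f_x-ik\hat f)\Big]_{x=0}^{x=\pi}=\int_Ie^{ikx}\big(\hat f_{xx}+\lambda\hat f\big)dx ,
\]
and let $\|\cdot\|_+$ be the norm in $L^2(\lambda_0,\infty)$. By the second expression, $\big(\sum\|\ell\zeta_j\|_+^2\big)^{1/2}$ is bounded by the right side of \eqref{zeta}.

We show next that
\begin{equation}\label{ellxi}
\Big(\sum_j\|\ell(\chi_j\xi)\|_+^2\Big)^{1/2}\lesssim\cD+L^{-1}B .
\end{equation}
By \eqref{vertex}, the traces of $\xi$ and $\xi_x$ at the endpoints of $I$ are combinations of the functions $g$ and $h$. We split each of these at the frequency $\lambda_0/2$. The upper parts contribute $O(\cD)$, because $\sum\|\chi_jf\|_{H^s}^2\lesssim\|f\|_{H^s}^2$ for $0\leq s\leq1$. If $f$ is a lower part and $\lambda\geq\lambda_0$, then $f=(D-\lambda)^2f_\lambda$ with $\|f_\lambda\|_{L^2}\lesssim\lambda^{-2}\|f\|_{L^2}$. Two integrations by parts and the Cauchy--Schwarz inequality give
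\[
\sum_j|\widehat{\chi_jf}(\lambda)|^2\lesssim\sum_j\Big(\int|\chi_j''f_\lambda|\,dt\Big)^2\lesssim L^{-3}\lambda^{-4}\|f\|_{L^2}^2 .
\]
We multiply by $\lambda$ and integrate to obtain \eqref{ellxi}.

It remains to bound $\ell(\chi_j\Omega^j)$ from below. By Lemma \ref{free}(b),
\begin{equation}\label{ellOmega}
\ell(\chi_j\Omega^j)(\lambda)=e^{i\lambda t_j}\sum_{\lambda'}c_{\lambda'}M_{\lambda'}(\lambda)\,L\hat\chi\big(L(\lambda-\lambda')\big).
\end{equation}
Here $\lambda'$ runs over \eqref{freq}, the coefficient $c_{\lambda'}$ is $2\nu z_j\theta_l$ in the first family and $\frac\nu2\bar z_j(b^2)_l$ in the second, and
\[
M_{\lambda'}(\lambda)=(-1)^le^{ik\pi}\big(\pm\phi'(\pi)-ik\phi(\pi)\big)-\big(\pm\phi'(0)-ik\phi(0)\big)+O(\delta^2k),
\]
with the upper sign in the first family. Since $\phi'^2-\omega\phi^2$ is constant on $I$, the squared moduli of the two brackets differ by $(\lambda+\omega)(\phi(\pi)^2-\phi(0)^2)$. Hence \eqref{asym} implies
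\[
|M_{\lambda'}(\lambda)|\sim\lambda^{1/2}\qquad\text{for all }\lambda\geq\lambda_0\text{ and all }\lambda' .
\]
Restrict each term of \eqref{ellOmega} to its interval $|\lambda-\lambda'|\leq\lambda_0$. The restricted terms have disjoint supports, so for large $L$ the norm $\|\cdot\|_+$ of their sum is $\gtrsim L^{1/2}|z_j|\sigma_j$ by Lemma \ref{free}(c). Outside its interval, each term is
\[
O\big(L^{-2}|l|^{1/2}|c_{\lambda'}|(1+|\lambda-\lambda'|)^{-2}\big).
\]
By the Cauchy--Schwarz inequality, the sum of these tails has norm $O(L^{-2}|z_j|\sigma_j)$. Therefore $\|\ell(\chi_j\Omega^j)\|_+\gtrsim L^{1/2}|z_j|\sigma_j$.

Since $W_j\chi_j\Omega^j=\chi_j\xi-\zeta_j$, summation over $j$ gives $\cS\lesssim\cD+L^{-1}B+\beta(\cS+R)+\cM+o(1)$, and $\beta\cS$ is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\Sigma=\cS+R+B$. If $\beta$ is small depending on $\eps$, then Lemmas \ref{leads} and \ref{drift} give
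\[
\cM\leq C_\eps\beta(\Sigma+\delta)+o(1),\qquad \cN\leq C_\eps(\Sigma+\delta)+o(1),\qquad
\cD\leq(C\eps+C_\eps\beta)\Sigma+C_\eps\delta+o(1).
\]
We insert these bounds in Lemma \ref{lower} and then in Lemma \ref{upper}, and obtain
\[
\Sigma\leq(C\eps+C_\eps\beta)\Sigma+C_\eps\delta+o(1).
\]
Fix $\eps$, then $L$, and then $\delta_0$ so that $C\eps+C_\eps\beta\leq\frac12$. It follows that $\Sigma+\cN+\cM\lesssim\delta+o(1)$. Letting $T\to\infty$, we find
\[
\sum_j\big(|z_j|^2\sigma_j^2+e_j^2\big)+\int_\R\Big(\|\eta\|_{H^1(I)}^2+\|e^{-\eps y}\eta\|_{L^2}^2+\mu^2+\sum\big(|\eta|^2+|\eta_y|^2\big)\big|_{y=0}\Big)dt\lesssim\delta^2 .
\]
By Lemmas \ref{free}(c) and \ref{window}, the sum over $j$ controls $\int|z|^2X^2Y^2dt$. On each half-line, \eqref{eqeta} gives
\[
\frac d{dt}\int_0^\infty|\eta|^2dy=2\Im(\bar\eta\eta_y)|_{y=0}+2\Im\int_0^\infty K\bar\eta\,dy ,
\]
and the right side is $O(\delta^2)$ in $L^1(\R)$.

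Finally, we approximate $\Psi_0\in H^1(\Gamma)$ by data in $\mathcal D(\Delta)$. The solutions are uniformly bounded and converge in $H^1$, locally uniformly in time. Hence the quantities \eqref{decomp} converge locally uniformly in time, and both the integral and the total variation in the theorem are lower semicontinuous under this convergence.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm2}]
The functions $z$, $v$ and $\eta$ are uniformly continuous in time, the last two with values in $L^2$. Theorem \ref{thm1}, together with \eqref{XY} and the $H^1$ bound, implies that
\begin{equation}\label{limits}
|z|X\to0,\qquad \eta\to0\ \text{ uniformly on compact sets}.
\end{equation}
In particular, $\langle Q,\eta\rangle\to0$. The mass of $\eta$ has a limit by Theorem \ref{thm1} and \eqref{limits}. Thus the conservation of
\[
\|\Psi\|_{L^2}^2=\|Q\|_{L^2}^2+2\Re\langle Q,\eta\rangle+\|\eta\|_{L^2}^2+2X^2
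\]
shows that $\|Q\|_{L^2}^2+2X^2$ has a limit $m_+$. Recall that $\|Q\|_{L^2}\sim|z|$. If $m_+>0$, then $\max(|z|,X)$ stays away from zero while $\min(|z|,X)\to0$. By continuity, one of the two functions tends to zero. Hence in all cases either $X\to0$, or else $z\to0$ and $X$ has a positive limit.

Suppose that $X\to0$. Then $v\to0$ uniformly and $U\to0$. The function $s\mapsto s\|q(s,0)\|_{L^2}^2$ is strictly increasing for small $s$, so $|z|$ has a limit $z_+$. This is (i), with $\vartheta=\arg z$.

In the other case, $w\to0$ uniformly on compact sets. By \eqref{XY}, $XY$ is bounded below for large $t$, so Theorem \ref{thm1} gives $z\in L^2(0,\infty)$ and $w\in L^2(0,\infty;H^1(I))$. Hence $f=\nu(2|w|^2v+w^2\bar v)$ belongs to $L^1(0,\infty;H_0^1(I))$. On each time interval of length at most one, $v$ differs in $H^1$ from the solution of the periodic NLS equation with the same initial value by at most $C\int\|f\|_{H^1}dt$, the integral being taken over that interval. Therefore a Lipschitz conserved quantity varies along $v$ by at most $C\int_{t_1}^{t_2}\|f\|_{H^1}dt$ on any interval $[t_1,t_2]$, and it converges. This is (ii).

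Finally, $\mathcal E(\Psi_0)\geq-\omega|Z(t)|^2-C\delta^4$ for all $t$. Since $Z\to0$ both in case (ii) and in case (i) with $z_+=0$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The second variation of $\mathcal E-E\|\cdot\|_{L^2}^2$ at $\Phi_{z_0}$ differs by $O(z_0^2)$ from twice the quadratic form of $-\Delta+\omega$. The latter form is coercive in $H^1(\Gamma)$ on $\phi^\perp$, and $\Phi_{z_0}/z_0=\phi+O(z_0^2)$. Hence the second variation is coercive on the complex orthogonal complement of $\Phi_{z_0}$. This is the standard sufficient condition for orbital stability \cite{W,GSS}. In particular, $|Z(t)|$ stays arbitrarily close to $z_0$ for all $t$ if $\Psi_0$ is close enough to $\Phi_{z_0}$. This excludes (ii). In case (i) we have $|Z(t)|\to z_+$, which completes the proof.
\end{proof}

\begin{remark}\label{noeig}
Suppose that $\alpha_0,\alpha_\pi\geq0$ are not both zero, so that $H$ has no negative eigenvalue and no bounded solution at zero energy. Then we take $Q=0$, and $S$ and $\mu$ vanish. Lemma \ref{leads} remains valid, and \eqref{ode} holds for all $\lambda$, so $R+B\lesssim\cD+\delta^2R+o(1)$. It follows that $w\in L^2(\R;H^1(I))$ and that $w\to0$ locally. Hence every small solution satisfies {\rm(ii)}, where the limit of $X$ may now be zero.
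\end{remark}

\end{document}
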